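\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\tU}{\widetilde{\mathcal U}}
\newcommand{\sR}{\mathcal R}
\newcommand{\sP}{\mathcal P}
\newcommand{\sL}{\mathcal L}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\om}{\overline m}
\newcommand{\ha}{\widehat\alpha}
\newcommand{\ep}{\varepsilon}
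\newcommand{\id}{\mathrm{id}}
\newcommand{\Obm}{\mathrm{Ob}_{\mathrm m}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cnt}{Cnt_r}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Outer conjugacy beyond amenability]{Outer Actions of an Almost Treeable Group on Approximately Finite Dimensional Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katayama and Takesaki classified the outer actions of a countable amenable group on an approximately finite dimensional factor by their centrally trivial part, modulus and modular obstruction. We extend this classification to almost treeable groups, such as free groups, surface groups and closed hyperbolic $3$-manifold groups. On every such factor not of type I, each value of the invariant is taken by exactly one class of \emph{stable} outer actions, and this class is comeager among the outer actions with that invariant. For amenable groups all outer actions are stable. Uniqueness, and a classification up to approximate conjugacy, hold for a wider class which contains all graphs of amenable groups. Every invariant of every countable group is realized by some outer action. The generic classification does not extend to all groups: it fails for $\Z^2\rtimes\SL_2(\Z)$.
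\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The outer conjugacy problem for discrete amenable groups on approximately finite dimensional (AFD) factors has a complete solution. After the work of Connes \cite{Cnn1}, Jones \cite{J1} and Ocneanu \cite{Ocn} on semi-finite factors, Katayama and Takesaki \cite{KtT} deduced the general case from the cocycle conjugacy classification \cite{KtST}. Masuda later gave a direct proof and an extension to amenable groupoids, \cite{Ms1,Ms2}. Amenability cannot simply be dropped, since a non-amenable group has many free actions on the AFD factor $\sR$ of type II$_1$ which are not outer conjugate, \cite{J2,BV}. We will see that for a large class of non-amenable groups the same invariant nevertheless classifies the generic outer actions, and that these have an intrinsic description.

Recall that an outer action of a countable group $G$ on a factor $\M$ is a map $\alpha\colon G\to\Aut(\M)$ which induces a homomorphism into $\Out(\M)$. Its invariant in \cite{KtT} consists of
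\[
N=\alpha^{-1}(\Cnt(\M)),\qquad m=\md(\alpha)\colon Q=G/N\to\md(\Aut(\M)),
\]
and the modular obstruction
\[
\Obm(\alpha)\in \mathrm H^3_{m,\mathrm s}(Q\times\R,\U(\C))*_{\mathfrak s}\mathrm{Hom}_G(N,\mathrm H^1_\theta),
\]
where $\{\C,\R,\theta\}$ is the flow of weights. We call any triplet of this form an \emph{invariant}. The outer actions with a given invariant are parametrized by the free points of a Polish space $\fZ$, which is defined in \S1.

If $\M$ is AFD, then $\alpha$ induces an action of $Q$ on the asymptotic centralizer $\M_\omega$. We call $\alpha$ \emph{McDuff} if the fixed point algebra of this action contains unital matrix algebras of all sizes. We call it \emph{stable} if, in addition, every $1$-cocycle of $Q$ in $\U(\M_\omega)$ is a coboundary.

Two classes of groups appear. A group is \emph{almost treeable}, in the sense of Lyons, if it carries invariant random forests which join any two given elements with probability close to one; see \cite{Gb,Bw}. This class contains the amenable groups, the treeable groups, and all groups having a free normal subgroup with amenable quotient. In \S2 we introduce the larger class of \emph{weakly treeable} groups. It also contains all fundamental groups of graphs of amenable groups.

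\begin{main}
Let $\M$ be a separable AFD factor not of type {\rm I} and $G$ a countable group. Fix an invariant $(N,m,\Obm)$ and set $Q=G/N$.

{\rm i)} Some outer action of $G$ on $\M$ has this invariant.

{\rm ii)} Suppose that $Q$ is weakly treeable. Then the inner perturbations of any McDuff outer action with this invariant are dense in $\fZ$. Any two stable outer actions with this invariant are outer conjugate through an approximately inner automorphism.

{\rm iii)} Suppose that $Q$ is almost treeable. Then stable outer actions with this invariant exist, and they form a comeager subset of $\fZ$. Thus the outer conjugacy classes of stable outer actions with centrally trivial part $N$ correspond bijectively to the pairs $(m,\Obm)$, taken up to conjugation by $\md(\Aut(\M))$.

{\rm iv)} The weakly treeable group $G=\Z^2\rtimes\SL_2(\Z)$ has no stable free outer action on $\sR$ with trivial obstruction, and every outer conjugacy class is meager in the corresponding space $\fZ$.
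\end{main}

When $Q$ is amenable every outer action is stable (Remark \ref{rem:amen}), so that (i) and (ii) contain the existence and uniqueness theorems of \cite{KtT}. No restriction is placed on the obstruction, nor on the action of $G$ on the flow of weights of a factor of type III$_0$. For example, if $G$ is the fundamental group of a closed orientable hyperbolic $3$-manifold, then its stable free outer actions on $\sR$ are classified by $\mathrm H^3(G,\T)\cong\T$.

One would like to have (iii) for every countable group, and (iv) shows that this is false. We do not determine the exact class of groups for which (iii) holds. Nor do we know whether the uniqueness in (ii) requires any hypothesis on $Q$.

Several ingredients are borrowed. The passage from cohomology vanishing in $\M_\omega$ to conjugacy is the method of \cite{Cnn1,Ocn,EK,Ms1}, which we use in the Baire category form of \cite{KR}. The construction for (i) adapts those of \cite{J1,St,KtT}. Almost treeable groups and skew products were used for existentially closed measure preserving actions by Goldbring, Seward and Tucker-Drob \cite{GST}, and Lemma \ref{lem:kill} belongs to the same circle of ideas. Popa \cite{Pp} related $2$-cohomology in $\sR_\omega$ to approximate embeddability. The rigidity of projective representations in \S5 comes from \cite{NPS}; it was applied to stability questions in \cite{ISW}.

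There is no Rohlin lemma in our setting. We replace it by finite approximate lifts of $Q$ to a free group (\S2). These transport the modular obstruction correctly without trivializing it, which gives (ii) in \S3. The main work is in \S4, where two such lifts at different scales are combined with an extension of the flow of weights to produce stable outer actions.

\section{Preliminary and Notations}

Throughout, $\M$ is a separable AFD factor not of type I. Its core is $\{\tM,\R,\theta,\tau\}$, with $\tau\circ\theta_s=e^{-s}\tau$, center $\C$ and fixed point algebra $\M$. Vectors $\xi$ belong to $L^2(\tM,\tau)$, whose norm is $\|\cdot\|_2$. We identify the Polish group $\Aut(\M)$ with the group of automorphisms of $\tM$ which preserve $\tau$ and commute with $\theta$, under pointwise convergence on $L^2(\tM,\tau)$. Then $\md$ is the restriction to $\C$. Set
\[
\tU(\M)=\{u\in\U(\tM):\theta_s(u)u^*\in\C\text{ for all }s\},\qquad \Cnt(\M)=\Ad(\tU(\M)).
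\]
Unitary groups carry the $*$-strong topology. We use the following known facts.

\begin{itemize}
\item[(F1)] A semi-finite algebra with a flow $\theta$ and a trace satisfying $\tau\circ\theta_s=e^{-s}\tau$ is the core of its fixed point algebra. Every continuous unitary $\theta$-cocycle is a coboundary. See \cite{CT,FT} and \cite[Chapter XII]{Tk}.

\item[(F2)] The factor $\M$ is determined by its flow of weights and by whether it is finite, \cite{Cnn2,Kr,Hg}. The group $\md(\Aut(\M))$ is trivial if $\M$ is finite. Otherwise it consists of all automorphisms of $\C$ commuting with $\theta$, \cite{ST}.

\item[(F3)] The kernel of $\md$ is $\overline{\Int}(\M)$, and $\Cnt(\M)$ is the group of centrally trivial automorphisms, \cite{Cnn1,KwST}. The map $\Ad u\mapsto[\theta_s(u)u^*]$ identifies $\Cnt(\M)/\Int(\M)$ equivariantly with $\mathrm H^1_\theta=\mathrm H^1_\theta(\R,\U(\C))$, \cite{KtST}.

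\item[(F4)] One can write $\C=L^\infty(X,\mu)$, $\tM=L^\infty(X,\sL)$ and $\tau=\int\mathrm{Tr}\,d\mu$, where $\sL$ is an AFD factor of type II with a flow $\vartheta$, so that every homomorphism $m\colon Q\to\md(\Aut(\M))$ lifts to an action $\om\colon Q\to\Aut(\M)$ of the form
\begin{equation}\label{eq:std}
(\om_pf)(px)=\vartheta_{\delta(p,x)}(f(x)).
\end{equation}
Here $\delta$ is the logarithm of the Radon--Nikodym cocycle. For infinite $\M$ the flow $\vartheta$ scales $\mathrm{Tr}$, and this is the model of \cite{ST}. For finite $\M$, all of $\vartheta$, $\delta$ and $\om$ are trivial.
\end{itemize}

We will meet bounded sequences $x_j$ in varying algebras, each of which contains $\tM$ and has a trace extending $\tau$. Such a sequence is called \emph{central} if $\|[x_j,\xi]\|_2\to0$ for all $\xi\in L^2(\tM,\tau)$, and \emph{null} if $\|\xi x_j\|_2\to0$ for all these $\xi$. The central sequences form a $*$-algebra, in which the null ones form a $*$-ideal. A sequence of unitaries of $\tM$ is central exactly when $\Ad x_j\to\id$. So the central sequences in $\M$ are the usual centralizing sequences.

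\subsection*{The space of outer actions}
Let $\alpha$ be an outer action of $G$. Fix a cross-section $\mathfrak s\colon Q\to G$ with $\mathfrak s(1)=1$ and write $\alpha_p=\alpha_{\mathfrak s(p)}$. There are $u(p,q)\in\tU(\M)$ and $\U(\C)$-valued functions $d$ and $c$ such that
\begin{equation}\label{eq:point}
\begin{gathered}
\md(\alpha_p)=m_p,\qquad \alpha_p\alpha_q=\Ad(u(p,q))\alpha_{pq},\qquad
\theta_s(u(p,q))=d(s;p,q)u(p,q),\\
\alpha_p(u(q,q'))u(p,qq')=c(p,q,q')u(p,q)u(pq,q').
\end{gathered}
\end{equation}
Each $d(\cdot\,;p,q)$ is a $\theta$-cocycle, $c$ is a $3$-cocycle, and
\begin{equation}\label{eq:dc}
\theta_s(c)c^*=\partial_Q\,d(s;\cdot,\cdot).
\end{equation}
By (F3), $\alpha|_N$ gives a $G$-equivariant homomorphism $\nu\colon N\to\mathrm H^1_\theta$, and
\[
[d(\cdot\,;p,q)]=\nu(\mathfrak s(p)\mathfrak s(q)\mathfrak s(pq)^{-1}).
\]
A modular obstruction is a system $(d,c,\nu)$ with these properties, taken modulo the changes caused by multiplying $u$ by a $\U(\C)$-valued $2$-cochain of $Q$, \cite[\S2]{KtT}. All families indexed by elements of $Q$ will be normalized, i.e., trivial when an index is $1$.

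Fix $(m,d,c,\nu)$. Let $\fZ$ be the set of all pairs $z=(\alpha,u)$ satisfying \eqref{eq:point}. It is closed in $\Aut(\M)^Q\times\U(\tM)^{Q\times Q}$, hence Polish. Its elements will be called \emph{points over $\M$}. A point is \emph{free} if $\alpha_p\notin\Cnt(\M)$ for all $p\ne1$. A free point defines an outer action with the given invariant, namely any lift of
\[
n\mathfrak s(p)\in G\mapsto\nu(n)[\alpha_p]\in\Out(\M).
\]
Every outer action with this invariant arises in this way.

For a family $v=(v_p)$ in $\U(\M)$ and for $\sigma\in\overline{\Int}(\M)$, set
\[
v\cdot z=\big(\Ad(v_p)\alpha_p,\ v_p\alpha_p(v_q)u(p,q)v_{pq}^*\big),\qquad
\sigma\cdot z=\big(\sigma\alpha_p\sigma^{-1},\ \sigma(u(p,q))\big).
\]
We call $v\cdot z$ an \emph{inner perturbation} of $z$. These formulas define a continuous action on $\fZ$ of the Polish group
\[
\fG=\U(\M)^{Q\setminus\{1\}}\rtimes\overline{\Int}(\M).
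\]
Since $\overline{\Int}(\M)$ acts trivially on $\mathrm H^1_\theta$, free points in one $\fG$-orbit define outer actions of $G$ which are outer conjugate through an approximately inner automorphism.

\begin{definition}
A point $(\alpha,u)$ is \emph{McDuff} if for each size there is a central sequence of unital systems of matrix units $e^n_{ik}$ in $\M$ with $\alpha_p(e^n_{ik})-e^n_{ik}$ null for all $p$. An \emph{asymptotic cocycle} is a sequence of families $v^n$ in $\U(\M)$ such that each $(v^n_p)_n$ is central and $v^n_p\alpha_p(v^n_q)v^{n*}_{pq}\to1$. A McDuff point is \emph{stable} if for each asymptotic cocycle there is a central sequence $w_n\in\U(\M)$ such that $v^n_p\alpha_p(w_n)w_n^*\to1$ for all $p$.
\end{definition}

By the usual diagonal argument, these are the conditions on $\M_\omega$ given in the introduction. They are invariant under outer conjugacy. Note that $v^n$ is an asymptotic cocycle if and only if $v^n\cdot z\to z$.

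\subsection*{Enlargements}
A \emph{fibre algebra} is a separable finite AFD von Neumann algebra $\sP$ with center $\C$, together with a flow extending $\theta$. Let $E$ be its center-valued trace. Equip
\[
\tM_\sP=\tM\otimes_\C\sP
\]
with the diagonal flow and the trace $\tau\circ(\id\otimes E)$. By (F1) it is the core of an AFD factor $\M_\sP\supset\M$ with the same flow of weights. We call $\M_\sP$ an \emph{enlargement} of $\M$. An \emph{action} $\gamma$ of $Q$ on $\sP$ is required to extend $m$ and to commute with the flow. It turns a point $z$ over $\M$ into the point $z\otimes\gamma=(\alpha_p\otimes\gamma_p,u)$ over $\M_\sP$.

\begin{lemma}\label{lem:enl}
There are trace preserving $\theta$-equivariant isomorphisms $\Phi_i\colon\tM_\sP\to\tM$, equal to the identity on $\C$, such that $\|\Phi_i(\xi)-\xi\|_2\to0$ for all $\xi\in L^2(\tM,\tau)$.
\end{lemma}

\begin{proof}
Let $\sP^\infty$ be the infinite tensor power of $\sP$ over $\C$ with respect to $E$. By (F2), $\tM$ and $\tM\otimes_\C\sP^\infty$ are isomorphic together with their traces and flows. If $\M$ is infinite, the surjectivity of $\md$ lets us arrange that the isomorphism is the identity on $\C$. If $\M$ is finite this is automatic, since a non-trivial translation of $\C=L^\infty(\R)$ scales $\tau|_\C$. After this identification, let $\Phi_i$ insert the additional copy of $\sP$ in the $i$-th place of $\sP^\infty$.
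\end{proof}

Let $K\subset Q$ be finite, $\Xi$ a finite set of unit vectors and $\ep>0$. The \emph{basic neighborhood} $U(z;K,\Xi,\ep)$ consists of the points $(\alpha',u')$ such that
\[
\|\alpha'_p(\xi)-\alpha_p(\xi)\|_2<\ep,\qquad \|(u'(p,q)-u(p,q))\xi\|_2<\ep,\qquad p,q\in K,\ \xi\in\Xi.
\]
These inequalities make sense for a point over an enlargement. If they hold, we say that this point \emph{lies in} the neighborhood. The triangle inequality gives the following.

\begin{itemize}
\item[(E1)] If $z'$ lies in a basic neighborhood $U$, then $\Phi_i(z')\in U$ for large $i$. Moreover, for large $i$, $\Phi_i$ carries all points over $\M_\sP$ lying in $U(z;K,\Xi,\ep)$ into $U(z;K,\Xi,2\ep)$.
\item[(E2)] Given $v$ and a basic neighborhood $U$ of $v\cdot z$, there is a basic neighborhood $W$ of $z$ such that $v\cdot z'$ lies in $U$ whenever $z'$, over any enlargement, lies in $W$. The same holds for tensoring with the trivial action on a matrix algebra.
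\end{itemize}
For (E2), write $\alpha'_p(v_q)\xi=\alpha'_p(v_q\,(\alpha'_p)^{-1}\xi)$.

\section{Approximate Lifts to a Free Group}

Let $F$ be the free group on the symbols $[p]$, $p\in Q\setminus\{1\}$, and put $[1]=1$. Elements of $F$ are written $g,h$, and $g\mapsto\bar g$ is the quotient map onto $Q$.

\begin{definition}
Let $K\subset Q$ be finite and $\ep>0$. A \emph{$(K,\ep)$-model} consists of a finite set $\Omega$, permutations $\pi_p$ of $\Omega$ and maps $r(p,\cdot)\colon\Omega\to F$ with $\overline{r(p,y)}=p$, for $p\in Q$. We require that, for each $p,q\in K$, the proportion of $y\in\Omega$ violating
\begin{equation}\label{eq:good}
\pi_p\pi_qy=\pi_{pq}y,\qquad r(p,\pi_qy)\,r(q,y)=r(pq,y)
\end{equation}
is less than $\ep$. The group $Q$ is \emph{weakly treeable} if it has $(K,\ep)$-models for all $K$ and $\ep$.
\end{definition}

\begin{definition}
The group $Q$ is \emph{almost treeable} if for all finite $K$ and all $\ep>0$ there is a left invariant probability measure on the forests with vertex set $Q$, under which $K$ lies in one component with probability greater than $1-\ep$.
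\end{definition}

For instance, let $Q_0$ be a free normal subgroup with $Q/Q_0$ amenable. By \cite{OW}, $Q/Q_0$ has an invariant random partition into finite rooted sets, with the image of $K$ in one set with high probability. Put a Cayley tree of $Q_0$ on each root coset. Join every other $a\in Q$ to $at$, where $t$ is the element of a fixed transversal which moves $aQ_0$ to its root. This shows that $Q$ is almost treeable. Surface groups and free products of amenable groups are of this kind, and so are closed hyperbolic $3$-manifold groups, by virtual fibering \cite{Ag}.

Orient the edges of an invariant random forest $y$ independently at random. Give an edge from $a$ to $b$ the label $[b^{-1}a]$, and the inverse label when it is traversed backwards. For $a,b$ in one component, let $R_y(b,a)\in F$ be the product, from right to left, of the labels along the path from $a$ to $b$. Then
\begin{equation}\label{eq:R}
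\overline{R_y(b,a)}=b^{-1}a,\quad R_y(b',b)R_y(b,a)=R_y(b',a),\quad R_{py}(pb,pa)=R_y(b,a).
\end{equation}

\begin{lemma}\label{lem:finite}
Suppose that for all $K$ and $\ep$ there are a measure preserving action of $Q$ on a standard probability space $Y$ and a measurable map $r\colon Q\times Y\to F$ with $\overline{r(p,y)}=p$, such that for each $p,q\in K$ the identity
\[
r(p,qy)\,r(q,y)=r(pq,y)
\]
fails only on a set of measure less than $\ep$. Then $Q$ is weakly treeable.
\end{lemma}

\begin{proof}
We may take $Y=[0,1]$. Only $p\in K\cup K^2$ matter. After a change on a small set, each of these $r(p,\cdot)$ is a dyadic step function. Let $Y_{p,g}$ be the set where it equals $g$.

The permutations of dyadic intervals form a dense subgroup of the group of measure preserving transformations. Since $F$ is free, there are homomorphisms $\psi^n$ from $F$ into this subgroup with $\psi^n_g\to\bar g$ for every $g$. Set $\pi^n_py=\psi^n_{r(p,y)}y$. The sets $\psi^n_gY_{p,g}$ converge to the disjoint sets $pY_{p,g}$, so $\pi^n_p$ is injective off a set of measure $o(1)$. Likewise $r(p,\pi^n_qy)=r(p,qy)$ off a set of measure $o(1)$. Thus for large $n$ the second identity in \eqref{eq:good} fails on measure less than $\ep$. It implies the first, because $\psi^n$ is a homomorphism. Now take for $\Omega$ the dyadic intervals of a sufficiently high order, and change each $\pi_p^n$ on a proportion $o(1)$ of $\Omega$ to make it bijective.
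\end{proof}

\begin{proposition}\label{prop:weak}
Almost treeable groups, and fundamental groups of countable graphs of countable amenable groups, are weakly treeable.
\end{proposition}

\begin{proof}
In the first case, set $r(p,y)=R_y(p^{-1},1)$ where this is defined, and $r(p,y)=[p]$ elsewhere. By \eqref{eq:R}, Lemma \ref{lem:finite} applies.

In the second case, $Q$ is a subgroup of the group $P$ generated by the vertex groups $\Lambda_i$ and one letter $t$ for each edge. The relations of $P$ are those of the $\Lambda_i$ and the relations $tk=\phi(k)t$, where $\phi$ maps the edge group in $\Lambda_i$ to its copy in $\Lambda_{i'}$.

Let $P$ act freely on $Y$, preserving the measure. By \cite{OW} there are measurable maps $\lambda_i\colon Y\to\Lambda_i$ such that $\lambda_i(ky)=k\lambda_i(y)$ off an arbitrarily small set, for all $k$ in any prescribed finite subset of $\Lambda_i$. For a generator $p$, which is either an edge letter from $i$ to $i'$ or an element of $\Lambda_i$ with $i'=i$, set
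\[
r(p,y)=[\lambda_{i'}(py)]\,[\lambda_{i'}(py)^{-1}p\,\lambda_i(y)]\,[\lambda_i(y)]^{-1}
\]
in the free group over $P$. Extend $r$ to words in the generators by the cocycle rule.

Off a small set, the middle factor is $1$ for $p\in\Lambda_i$, and for $p=t$ it takes the same value at $y$ and $ky$. Hence any finitely many defining relations are respected off an arbitrarily small set. Represent each element of $P$ by a fixed word. The identities required in Lemma \ref{lem:finite} then follow from finitely many conjugates of defining relations. Finally, the preimage of $Q$ in the free group over $P$ is free. It therefore has a homomorphism to $F$ compatible with the maps onto $Q$, and we compose $r$ with it.
\end{proof}

The next lemma is where almost treeability itself is needed. Let $Q$ act non-singularly on $X$. An \emph{extension} of $X$ is a standard $Q$-space over $X$ with an equivariant family of conditional probability measures. A normal state $\varphi$ of $L^\infty(X)$ lifts to each extension, and we denote the lift by $\varphi$ again. Subsets of a sequence of extensions \emph{vanish in measure} if their $\varphi$-measures tend to zero for every $\varphi$. This property is preserved under translation by a fixed element of $Q$.

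\begin{lemma}\label{lem:kill}
Let $Q$ be almost treeable, $K\subset Q$ finite and $\ep>0$. There are a finite set $K_1\subset Q$ and $\eta>0$ with the following property.

Let $X_j$ be extensions of $X$, and let $S_j$ be compact metric spaces of diameter at most $2$ equipped with probability measures. Let $T_j(p,x)$, for $p\in Q$ and $x\in X_j$, be measurable families of measure preserving isometries of $S_j$. Suppose that for $p,q\in K_1$ the sets
\[
\Big\{x\in X_j:\ \sup_{k\in S_j}\mathrm{dist}\big(T_j(p,qx)T_j(q,x)k,\ T_j(pq,x)k\big)>\eta\Big\}
\]
vanish in measure. Then there are extensions $Z_j\to X_j$, written $z\mapsto x$, and measurable maps $k_j\colon Z_j\to S_j$ such that for all $p\in K$ and all $\varphi$
\[
\limsup_j\int\mathrm{dist}\big(k_j(pz),T_j(p,x)k_j(z)\big)^2\,d\varphi(z)\le\ep^2 .
\]
\end{lemma}

\begin{proof}
Choose an invariant random forest $y\in Y$, an integer $\ell$ and a finite symmetric set $K_0\ni1$ such that the following event has probability at least $1-\ep^2/8$: for all $p\in K$, the word $R_y(p^{-1},1)$ is defined and has at most $\ell$ letters, all of the form $[q]^{\pm1}$ with $q\in K_0$. Put $K_1=K_0^\ell$ and $\eta=\ep/4\ell$.

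We omit $j$. Extend $T$ to a cocycle $\widehat T(g,x)$ of $F$. Let $g$ be one of the finitely many words just described. Replacing an inverse letter $[q]^{-1}$ by $[q^{-1}]$ costs at most $\eta$, and so does each multiplication. Hence $\widehat T(g,x)$ is uniformly within $2\ell\eta$ of $T(\bar g,x)$, off sets which vanish in measure.

Let $Z=X_j\times Y\times S^Q$, where $Q$ acts diagonally, by the left shift on the last factor. Given $x$, choose $y$ according to its law. Then choose $(k_a)_{a\in Q}$ independently on the components of $y$. On each component, one $k_a$ has the given law on $S$, and the others are
\[
k_b=\widehat T(R_y(b,a),a^{-1}x)\,k_a .
\]
By \eqref{eq:R}, and since $\widehat T$ preserves the measure, this law does not depend on the choice of $a$ and is equivariant. Put $k(z)=k_1$. On the event above,
\[
k(pz)=k_{p^{-1}}=\widehat T(R_y(p^{-1},1),x)\,k(z).
\]
The integral is therefore at most $4\cdot\ep^2/8+(2\ell\eta)^2+o(1)$.
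\end{proof}

\section{Outer Actions of a Weakly Treeable Group}

Let $\fH$ be the space of homomorphisms $\beta\colon F\to\Aut(\M)$ with $\md(\beta_g)=m_{\bar g}$. A point $z=(\alpha,u)$ defines $\ha\in\fH$ by $\ha_{[p]}=\alpha_p$. Since $F$ is free, (F3) shows that the perturbations of any element of $\fH$ by $\U(\M)$-valued $1$-cocycles of $F$ are dense in $\fH$.

\begin{lemma}\label{lem:words}
To each point $z$ one can associate unitaries $u_g\in\tU(\M)$, $g\in F$, such that
\begin{equation}\label{eq:ug}
\ha_g=\Ad(u_g)\alpha_{\bar g},\qquad u_{gh}=\kappa(g,h)\,\ha_g(u_h)\,u_g\,u(\bar g,\bar h),
\end{equation}
where $\kappa(g,h)$ and $\theta_s(u_g)u_g^*$ belong to $\U(\C)$ and do not depend on $z$.
\end{lemma}

\begin{proof}
Let $F$ act on $\tU(\M)\times Q$ through the bijections $[p](x,q)=(\alpha_p(x)u(p,q),pq)$, and define $(u_g,\bar g)=g(1,1)$. The first identity holds because the map $(x,q)\mapsto\Ad(x)\alpha_q$ is equivariant. Define $\kappa$ by the second identity, and put $d_g(s)=\theta_s(u_g)u_g^*$. Then $d_1=1$ and $\kappa(1,h)=1$. From \eqref{eq:point} we get
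\[
d_{[p]g}(s)=\alpha_p(d_g(s))\,d(s;p,\bar g),\qquad \kappa([p]g,h)=\alpha_p(\kappa(g,h))\,c(p,\bar g,\bar h).
\]
These recursions can be read in both directions. They determine $d_g$ and $\kappa$ as elements of $\U(\C)$ in terms of $(m,d,c)$.
\end{proof}

For a finite set $\Omega$, let $M_\Omega$ be the matrix algebra with matrix units $E_{y,y'}$, $y,y'\in\Omega$.

\begin{lemma}\label{lem:pert}
Let $z=(\alpha,u)$ and $z'=(\alpha',u')$ be points. Let $b$ be an $\ha$-cocycle of $F$ in $\U(\M)$, and set
\[
\beta_g=\Ad(b_g)\ha_g,\qquad a_g=u_g'^*\,b_g\,u_g .
\]

{\rm i)} We have $a_g\in\U(\M)$, and
\begin{equation}\label{eq:a}
\begin{aligned}
\Ad(a_g)\alpha_{\bar g}&=\Ad(u_g'^*)\beta_g,\\
a_g\,\alpha_{\bar g}(a_h)\,u(\bar g,\bar h)\,a_{gh}^*&=\kappa(g,h)^*\,u_g'^*\,\beta_g(u_h'^*)\,u'_{gh}.
\end{aligned}
\end{equation}

{\rm ii)} Let a basic neighborhood $U=U(z';K,\Xi,\ep)$ and a $(K,\ep^2/8)$-model $(\Omega,\pi,r)$ be given, and set
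\[
\mathbf a_p=\sum_{y\in\Omega}a_{r(p,y)}\otimes E_{\pi_py,y}\in\U(\M\otimes M_\Omega).
\]
Then $\mathbf a\cdot(z\otimes\id)$ lies in $U$ whenever $\beta$ belongs to a suitable open neighborhood of $\ha'$ in $\fH$.
\end{lemma}

\begin{proof}
i) The unitary $a_g$ is $\theta$-invariant by Lemma \ref{lem:words}, and the first identity is immediate. For the second, we compute
\[
a_g\alpha_{\bar g}(a_h)=u_g'^*\,b_g\,\ha_g(u_h'^*b_hu_h)\,u_g
=u_g'^*\,\beta_g(u_h'^*)\,b_{gh}\,\ha_g(u_h)\,u_g .
\]
Now multiply by $u(\bar g,\bar h)a_{gh}^*$ and use \eqref{eq:ug}.

ii) As $\beta\to\ha'$, the right hand sides of \eqref{eq:a} converge to $\alpha'_{\bar g}$ and $u'(\bar g,\bar h)$, by \eqref{eq:ug} for $z'$. The perturbed automorphism sends $\xi\otimes1$ to the diagonal matrix with entries $\Ad(a_{r(p,y)})\alpha_p(\xi)$, which converges to $\alpha'_p(\xi)\otimes1$. The perturbed unitary is
\[
\sum_y a_{r(p,\pi_qy)}\,\alpha_p(a_{r(q,y)})\,u(p,q)\,a_{r(pq,y)}^*\otimes E_{\pi_p\pi_qy,\pi_{pq}y}.
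\]
The terms for which \eqref{eq:good} holds are diagonal, with coefficients converging to $u'(p,q)$. The other columns contribute at most $4\cdot\ep^2/8$ to the square of the norm to be estimated.
\end{proof}

\begin{theorem}\label{thm:dense}
If $Q$ is weakly treeable, then the inner perturbations of any McDuff point are dense in $\fZ$.
\end{theorem}

\begin{proof}
Let $z$ be McDuff and $U$ a basic neighborhood of $z'$. By Lemma \ref{lem:pert}, some $\mathbf a\cdot(z\otimes\id)$ over $\M\otimes M_\Omega$ lies in $U$. Take central, asymptotically invariant matrix units $e^n_{y,y'}$ in $\M$, and set
\[
J_n\Big(\sum x_{y,y'}\otimes E_{y,y'}\Big)=\sum x_{y,y'}e^n_{y,y'}
\]
for coefficients in $\tM$ or in $L^2(\tM,\tau)$. These maps send $x\otimes1$ to $x$. Asymptotically they preserve products and adjoints and intertwine $\alpha_p\otimes\id$ with $\alpha_p$. They are also asymptotically isometric on $L^2$. Indeed, as $\M$ is a factor, $e^n_{y,y'}$ converges weakly to the normalized trace of $E_{y,y'}$.

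Write $\mathbf a_p=\exp(ih_p)$ with $h_p\in\M\otimes M_\Omega$ self-adjoint, and put $v^n_p=\exp(i\operatorname{Re}J_n(h_p))\in\U(\M)$. Then $v^n_p-J_n(\mathbf a_p)\to0$ $*$-strongly. So the norms which define $U$, evaluated at $v^n\cdot z$, converge to their values at $\mathbf a\cdot(z\otimes\id)$. Hence $v^n\cdot z\in U$ for large $n$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $Q$ be weakly treeable.

{\rm i)} If $z$ is stable and $V$ is a neighborhood of the identity in $\fG$, then $\overline{V\cdot z}$ is a neighborhood of $z$.

{\rm ii)} Any two stable points lie in the same $\fG$-orbit.
\end{theorem}

\begin{proof}
i) Suppose that $v^n\cdot z\to z$. Then $v^n$ is an asymptotic cocycle, so there is a central sequence $w_n$ such that $a^n_p=v^n_p\alpha_p(w_n)w_n^*\to1$. The point $\Ad(w_n)\cdot z$ is the inner perturbation of $z$ by $w_n\alpha_p(w_n^*)$. Hence
\[
v^n\cdot z=a^n\cdot(\Ad(w_n)\cdot z)\in V\cdot z
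\]
for large $n$. Thus $V\cdot z$ contains all inner perturbations of $z$ in some neighborhood of $z$, and Theorem \ref{thm:dense} applies.

ii) Let $z$ and $z'$ be stable, and fix complete metrics on $\fG$ and $\fZ$. We construct $z_n=\sigma_nz$ and $z'_n=\sigma'_nz'$ with $\sigma_n,\sigma'_n\in\fG$, and identity neighborhoods $V_n$, such that $V_n\sigma_n$ has diameter less than $2^{-n}$ and $z'_n$ is interior to $\overline{V_nz_n}$. We can start because the orbit of $z'$ is dense.

Given these data, choose $V_n'$ such that $V_n'\sigma_n'$ has diameter less than $2^{-n}$. By (i), there is $z_{n+1}\in V_nz_n$ in the interior of $\overline{V'_nz'_n}$. Choose $V_{n+1}$. By (i) again, there is $z'_{n+1}\in V'_nz'_n$ which is interior to $\overline{V_{n+1}z_{n+1}}$ and within $2^{-n}$ of $z_{n+1}$. The sequences $\sigma_n$ and $\sigma_n'$ converge, and their limits satisfy $\sigma z=\sigma'z'$.
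\end{proof}

This proves assertion (ii) of the main theorem.

\section{Model Construction}

\begin{theorem}\label{thm:exist}
For every countable group $Q$, the space $\fZ$ is non-empty, and the free McDuff points are comeager in it.
\end{theorem}

\begin{proof}
The kernel $F_0$ of $F\to Q$ is freely generated by the Schreier elements $[p][q][pq]^{-1}$, $p,q\ne1$. Thus $\Lambda=F_0/[F_0,F_0]$ is free abelian on their classes, and it is normal in $H=F/[F_0,F_0]$. Take a free action $\sigma$ of $H$ on $\sR$. Then $\sR\rtimes_\sigma\Lambda$ is an AFD factor of type II$_1$, to which $\sigma$ extends. Let $\lambda(p,q)$ be the canonical unitary of $[p][q][pq]^{-1}$, and set $\sP=\C\otimes(\sR\rtimes_\sigma\Lambda)$.

Multiplying the generators $\lambda(p,q)$, $p,q\neq1$, by arbitrary unitaries of $\C$ defines an automorphism of $\sP$ which fixes $\C\otimes\sR$. So we can extend $\theta_s\otimes\id$ and $m_p\otimes\sigma_{[p]}$ from $\C\otimes\sR$ to automorphisms $\theta_s$ and $\gamma_p$ of $\sP$ by
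\begin{align*}
\theta_s(\lambda(p,q))&=d(s;p,q)\lambda(p,q),\\
\gamma_p(\lambda(q,q'))&=c(p,q,q')\lambda(p,q)\lambda(pq,q')\lambda(p,qq')^*.
\end{align*}
The cocycle identity for $d$ says that $\theta$ is a flow. The one for $c$ says that $\gamma_p\gamma_q=\Ad(\lambda(p,q))\gamma_{pq}$. The relation \eqref{eq:dc} says that $\gamma_p$ commutes with $\theta$. Hence $(\om_p\otimes\gamma_p,\lambda)$ is a point over $\M_\sP$, and Lemma \ref{lem:enl} carries it into $\fZ$.

The McDuff points form a $G_\delta$ set. Fix a unit vector $\xi_0$. Consider the points for which, for each $p\ne1$, some central sequence $w_n\in\U(\M)$ has $\|\xi_0(\alpha_p(w_n)-w_n)\|_2>1$ for all $n$. They also form a $G_\delta$ set, and they are free. Now let $z$ be any point. Tensor it with the trivial action on $\sR$ and with the infinite tensor power of the Bernoulli shift on $\bigotimes_QM_2$. The images of the result under the $\Phi_i$ belong to both sets and converge to $z$.
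\end{proof}

This proves assertion (i) of the main theorem. For the rest of this section $Q$ is almost treeable. We first solve the coboundary equation for the action $\om$, at the price of an enlargement. In the next lemma all data depend on an index $j\to\infty$, which is mostly omitted, and the words central and null are meant uniformly in $y$.

\begin{lemma}\label{lem:solve}
Let $K\subset Q$ be finite and $0<\ep<1$. There are a finite set $K_1\subset Q$ and $\eta_1>0$ with the following property. Let $\Omega_j$ be finite sets with permutations $\pi_p$, and let $f^1_p(y),f^2_p(y)\in\tU(\M)$ be given for $p\in Q$ and $y\in\Omega_j$. Suppose that
\begin{itemize}
\item[a)] $f_p^1(y)$ and $f^2_p(y)$ are central, and $f^2_p(y)f^1_p(y)^*\in\M$;
\item[b)] for $p,q\in K_1$ and all $y$ outside a set of proportion at most $\eta_1$, we have $\pi_p\pi_qy=\pi_{pq}y$, and there are $\zeta=\zeta_j(p,q,y)\in\U(\C)$ such that
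\[
f^i_p(\pi_qy)\,\om_p(f^i_q(y))-\zeta f^i_{pq}(y)\quad\text{is null for }i=1,2.
\]
\end{itemize}
Then there are fibre algebras $\sP_j$ with actions $\gamma$ of $Q$, and central unitaries $w(y)\in\tM_{\sP_j}$, such that for every unit vector $\xi$, every $|s|\le1$ and every $p\in K$,
\begin{gather}
\|\xi(\theta_s(w(y))-w(y))\|_2\le\ep,\label{eq:flow}\\
\limsup_j\frac1{|\Omega_j|}\sum_y\big\|\xi\big(f^2_p(y)\,(\om_p\otimes\gamma_p)(w(y))\,f^1_p(y)^*-w(\pi_py)\big)\big\|_2^2\le\ep^2.\label{eq:cob}
\end{gather}
\end{lemma}

\begin{proof}
Take $K_1$ and $\eta$ from Lemma \ref{lem:kill}, and put $\eta_1=\eta^2/8$. We use (F4), with a point realization of the action of $Q\times\R$ on $X$. For an extension $Z$ of $X$, the formula \eqref{eq:std} extends $\om$ to $L^\infty(Z,\sL)=\tM\otimes_\C L^\infty(Z)$.

\emph{Step 1: reduction to matrices.}
Write $\sL=\sL_0\otimes M_2\otimes M_2\otimes\cdots$ with $\sL_0$ a factor of type I. Let $D_n$ be the II$_1$ factor generated by the copies of $M_2$ after the $n$-th, and let $|\cdot|$ be its normalized $2$-norm. For $L>0$, consider the extension $X_L=X\times[0,L)$, with normalized Lebesgue measure and the action
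\[
p(x,t)=(px,\ t+\delta(p,x)\bmod L).
\]
For fixed $L$ and $\xi$, dominated convergence shows that
\begin{equation}\label{eq:tail}
\int_{X_L}\sup_{k\in D_n,\ \|k\|\le2}\Big(\|[\vartheta_t(k),\xi(x)]\|_2^2+\Big|\|\xi(x)\vartheta_t(k)\|_2^2-\|\xi(x)\|_2^2\,|k|^2\Big|\Big)
\end{equation}
tends to zero as $n\to\infty$. For fixed $L$ and $n$, the functions $(x,t)\mapsto\vartheta_{-t}(f^i_p(y)(x))$ asymptotically commute with the type I factor $D_n'\cap\sL$ as $j\to\infty$. They are therefore asymptotic to unitaries of $L^\infty(X_L,D_n)$.

For a function $k$ on $X_L$, or on an extension of $X_L$, write $k^\sharp=\vartheta_t(k)$. A diagonal argument now gives $L_j,n_j\to\infty$, finite dimensional subfactors $B_j\subset D_{n_j}$, and measurable maps
\[
\dot f^i_p(y)\colon X_j=X_{L_j}\to\U(B_j)
\]
such that $f^i_p(y)-\dot f^i_p(y)^\sharp$ is null and \eqref{eq:tail} tends to zero along $(L_j,n_j)$ for every $\xi$.

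Let $k$ be any $B_j$-valued functions of norm at most $2$ on extensions of $X_j$. By \eqref{eq:tail}, $k^\sharp$ is central. If $\xi$ is a unit vector and $\varphi_\xi$ is the state of $\C$ which it defines, then
\begin{equation}\label{eq:sharp}
\|\xi k^\sharp\|_2^2=\int|k|^2\,d\varphi_\xi+o(1),\qquad
\om_p(k^\sharp)-(k\circ p^{-1})^\sharp\ \text{ is null}.
\end{equation}
The second assertion holds because the two functions agree over $p(x,t)$ unless $t+\delta(p,x)\notin[0,L_j)$, and these exceptional sets vanish in measure.

\emph{Step 2: the equation for $Q$.}
Let $S_j=\U(B_j)^{\Omega_j}$, with Haar measure and the metric given by
\[
\mathrm{dist}(k,k')^2=|\Omega_j|^{-1}\sum_y|k(y)-k'(y)|^2 .
\]
For $x\in X_j$ define
\[
(T(p,x)k)(\pi_py)=\dot f^2_p(y)(px)\ k(y)\ \dot f^1_p(y)(px)^*.
\]
By (b) and \eqref{eq:sharp}, the quantity
\[
\big|\dot f^i_p(\pi_qy)(pqx)\,\dot f^i_q(y)(qx)-\zeta(pqx)\,\dot f^i_{pq}(y)(pqx)\big|
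\]
tends to zero in measure, uniformly over the $y$ in (b). The scalar $\zeta(pqx)$ is the same for $i=1,2$, so it cancels in $T$. Hence the square of the uniform distance between $T(p,qx)T(q,x)$ and $T(pq,x)$ is at most $4\eta_1$ plus a term which tends to zero in measure.

Lemma \ref{lem:kill} gives extensions $Z_j$ and maps $k_j\colon Z_j\to S_j$. Put $w_0(y)=k_j(\cdot)(y)^\sharp\in L^\infty(Z_j,\sL)$. These unitaries are central, and by \eqref{eq:sharp} they satisfy \eqref{eq:cob} for the extended action $\om$.

\emph{Step 3: the flow.}
Put $L=4/\ep^2$. Let $Z'$ be the space of all $(x,(z_n)_{n\in\Z})$ with $z_n\in Z_j$ lying over $\theta_{nL}x$, equipped with the product conditional measures. It is an extension of $X$ for the group $Q\times L\Z$, and it maps onto $Z_j$ through $z_0$. Let $\widehat Z=Z'\times[0,L)$ be the induced $Q\times\R$-space, with $(x,(z_n),t)$ lying over $\theta_tx$.

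The algebra $\tM\otimes_\C L^\infty(\widehat Z)$ is identified with the algebra of bounded measurable functions $a\colon\R\to\tM\otimes_\C L^\infty(Z')$ satisfying $a(t+L)=\theta_{-L}(a(t))$. An element $b\in\tM$ becomes the function $t\mapsto\theta_{-t}(b)$. The flow acts by translation, $Q$ acts pointwise, and
\[
\|\xi a\|_2^2=\frac1L\int_0^L\|\xi_t\,a(t)\|_2^2\,dt,\qquad \xi_t=e^{-t/2}\theta_{-t}(\xi),\qquad\|\xi_t\|_2=1.
\]
The analogous formula holds for commutators.

Define $w(y)(t)=w_0(y)$ for $0\le t<L$. Then $w(y)$ is central, by dominated convergence. For $|s|\le1$, the functions $\theta_s(w(y))$ and $w(y)$ differ on a proportion at most $1/L$ of $[0,L)$. This gives \eqref{eq:flow}. By (a), $\theta_{-t}$ multiplies $f^1_p(y)$ and $f^2_p(y)$ by the same unitary of $\C$. So the function in the parentheses of \eqref{eq:cob} is constant on $[0,L)$, and equal there to the corresponding expression for $w_0$. Step 2, applied to each $\xi_t$, and Fatou's lemma give \eqref{eq:cob}.

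Finally, let $\sP_j$ be the crossed product of the infinite tensor power of $L^\infty(\widehat Z)$ over $\C$ by the group of finitary permutations. The conditional measures of $\widehat Z$ are non-atomic, so this locally finite group acts freely and ergodically on almost every fibre. Thus $\sP_j$ is a fibre algebra. The diagonal action of $Q\times\R$ extends to it, and it contains $L^\infty(\widehat Z)$ equivariantly.
\end{proof}

An arbitrary point can be approximated by perturbations of $\om$ only on the free group $F$, and the unitaries involved are not central. To obtain central unitaries we will make two such approximations and divide one by the other.

Fix a triplet $(K,\Xi,\ep)$ as in \S1, with $\ep<1$. Call a pair $(z,v)$ \emph{solvable} if some $w\in\U(\tM)$ satisfies
\begin{equation}\label{eq:solv}
\|[w,\xi]\|_2<\ep,\qquad \max_{|s|\le1}\|\xi(\theta_s(w)-w)\|_2<\ep,\qquad \|\xi(v_p\alpha_p(w)-w)\|_2<\ep
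\end{equation}
for all $\xi\in\Xi$ and $p\in K$. This is an open condition on $z$. Call an open set $U'\subset\fZ$ \emph{good} if, for every $v$, the points $z$ with $(z,v)$ solvable are dense in $\{z\in U':v\cdot z\in U'\}$.

\begin{proposition}\label{prop:good}
Every non-empty open set $U\subset\fZ$ contains a non-empty good open set.
\end{proposition}

\begin{proof}
Let $K_1$ and $\eta_1$ be given by Lemma \ref{lem:solve} for $K$ and $\ep/4$. Choose a McDuff point $z=(\alpha,u)$ and a neighborhood $U(z;K_0,\Xi_0,2\ep_0)\subset U$.

Call $\rho\in\fH$ \emph{standard} if $\rho_g=\Ad(e_g)\om_{\bar g}$ for an $\om$-cocycle $e$ of $F$ in $\U(\M)$. The standard elements are dense in $\fH$. For a standard $\rho$, the unitaries $k_g=u_g^*e_g\in\tU(\M)$ satisfy
\begin{equation}\label{eq:k}
\Ad(k_g)\om_{\bar g}=\Ad(u_g^*)\rho_g,\qquad k_g\,\om_{\bar g}(k_h)\,k_{gh}^*=u_g^*\,\rho_g(u_h^*)\,u_{gh}.
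\end{equation}

\emph{Step 1: the first model.}
Fix a $(K_0\cup K_1,\min\{\ep_0^2/8,\eta_1/2\})$-model $(\Omega,\pi,r)$. Apply Lemma \ref{lem:pert} with $z'=z$ to $U(z;K_0,\Xi_0,\ep_0)$. In the resulting neighborhood of $\ha$, fix a standard $\rho$, with unitaries $k_g$, and a sequence of cocycle perturbations $\beta^j$ of $\ha$ converging to $\rho$. We obtain unitaries $a^j_g$ and McDuff points
\[
z_j=(\alpha^j,u^j)=\mathbf a^j\cdot(z\otimes\id)\quad\text{over}\quad\M_1=\M\otimes M_\Omega,
\]
all lying in $U(z;K_0,\Xi_0,\ep_0)$. By \eqref{eq:a} and \eqref{eq:k},
\begin{equation}\label{eq:first}
\begin{aligned}
\Ad(a^j_g)\alpha_{\bar g}&\longrightarrow\Ad(k_g)\om_{\bar g},\\
\kappa(g,h)\,a^j_g\,\alpha_{\bar g}(a^j_h)\,u(\bar g,\bar h)\,a^{j*}_{gh}&\longrightarrow k_g\,\om_{\bar g}(k_h)\,k_{gh}^* .
\end{aligned}
\end{equation}

By Lemma \ref{lem:enl} and (E1), there is an isomorphism $\Phi\colon\tM_1\to\tM$ such that $\Phi(z_j)\in U$ for all $j$ and $\|\Phi(\xi)-\xi\|_2<\ep/4$ for $\xi\in\Xi$. It is now enough to find a non-empty open subset of $\Phi^{-1}(U)$ which is good for $(K,\Xi,\ep/2)$, since its image under $\Phi$ is good for $(K,\Xi,\ep)$.

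Choose open neighborhoods $U_j\subset\Phi^{-1}(U)$ of $z_j$ so small that the following holds. Whenever $v^j\cdot z_j\in U_j$ for all $j$, the sequences $v_p^j$ are central in $\M_1$ and $v^j_p\alpha^j_p(v^j_q)v^{j*}_{pq}\to1$. Suppose, for a contradiction, that no $U_j$ is good.

\emph{Step 2: two asymptotic cocycles.}
From now on we often omit $j$. For each $j$ there are a family $v$ and a non-empty open set $O_j\subset U_j$ such that $v\cdot O_j\subset U_j$ and no point of $O_j$ forms a solvable pair with $v$. By Proposition \ref{prop:weak} and Theorem \ref{thm:dense}, we may assume that $O_j$ is a basic neighborhood of a point $v^1\cdot z_j$. Put $v^2_p=v_pv^1_p$.

Both $v^1\cdot z_j$ and $v^2\cdot z_j$ belong to $U_j$. So there are central sequences $\dot v^i_p\in\U(\M)$ with $v^i_p-\dot v^i_p\otimes1\to0$ $*$-strongly. Since the automorphisms $\Ad(a^j_g)$ converge, multiplication on either side by $a^j_g$ or its adjoint preserves bounded $*$-strongly null sequences. Hence so does $\alpha^j_p$. We may thus replace $v^i$ by $\dot v^i\otimes1$ in the asymptotic cocycle identity, and get
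\begin{equation}\label{eq:vdot}
\dot v^i_p\cdot\Ad(a^j_{r(p,y)})\alpha_p(\dot v^i_q)\cdot\dot v^{i*}_{pq}\longrightarrow1,\qquad y\in\Omega,\ i=1,2.
\end{equation}

\emph{Step 3: the second model.}
By (E2), there is a basic neighborhood $W_j$ of $z$ such that $v^1\cdot\mathbf a^j\cdot(z'\otimes\id)$ lies in $O_j$ whenever $z'$, over any enlargement of $\M$, lies in $W_j$. Choose a $(K_1,\eta_1/2)$-model $(\Omega',\pi',r')$, depending on $j$, which is accurate enough for Lemma \ref{lem:pert}(ii) to apply to $W_j$. Let $\rho'$ be a standard element of the resulting neighborhood of $\ha$, with unitaries $k'_g$. By \eqref{eq:ug} and \eqref{eq:k}, as $\rho'\to\ha$ we have
\begin{equation}\label{eq:second}
\Ad(k'_g)\om_{\bar g}\longrightarrow\alpha_{\bar g},\qquad
k'_g\,\om_{\bar g}(k'_h)\,k'^*_{gh}\longrightarrow\kappa(g,h)\,u(\bar g,\bar h).
\end{equation}
For each $j$ we choose $\rho'$ last, after $a^j$, $\dot v^i$ and the finite set $\Omega'$. We can therefore take it so close to $\ha$ that each use of \eqref{eq:second} below causes an error which tends to zero with $j$, uniformly on $\Omega\times\Omega'$.

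Let $\pi_p\times\pi'_p$ act on $\Omega\times\Omega'$, and set
\[
f_p(y,y')=a^j_{r(p,y)}\,k'_{r'(p,y')}\,k_{r(p,y)}^*,\qquad f^i_p(y,y')=\dot v^i_p\,f_p(y,y').
\]
By the first halves of \eqref{eq:first} and \eqref{eq:second}, $\Ad(f_p(y,y'))\to\id$. So condition (a) of Lemma \ref{lem:solve} holds.

To check (b), let $p,q\in K_1$, and let both $y$ and $y'$ satisfy \eqref{eq:good}. This excludes a proportion less than $\eta_1$. Write $g=r(p,\pi_qy)$ and $h=r(q,y)$, and define $g',h'$ in the same way from $y'$. Abbreviate $f_p=f_p(\pi_qy,\pi'_qy')$, $f_q=f_q(y,y')$ and $f_{pq}=f_{pq}(y,y')$. Then
\[
(f_pk_g)\,\om_p(f_qk_h)\,(f_{pq}k_{gh})^*
=a^j_g\cdot\Ad(k'_{g'})\om_p(a^j_h)\cdot k'_{g'}\om_p(k'_{h'})k'^*_{g'h'}\cdot a^{j*}_{gh}.
\]
By \eqref{eq:second} and then \eqref{eq:first}, the right hand side differs by a null sequence from
\[
\zeta\,k_g\,\om_p(k_h)\,k_{gh}^*,\qquad\text{where}\quad\zeta=\kappa(g',h')\kappa(g,h)^*.
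\]
The unitaries $k_g,k_h,k_{gh}$ range over a finite set independent of $j$, and the $f$'s are central. It follows that $f_p\om_p(f_q)f_{pq}^*-\zeta$ is null.

Next, modulo null sequences, centrality and \eqref{eq:second} give
\[
\Ad(f_p)\om_p(\dot v^i_q)\equiv\Ad(f_pk_g)\om_p(\dot v^i_q)\equiv\Ad(a^j_g)\alpha_p(\dot v^i_q).
\]
Together with \eqref{eq:vdot}, this yields
\[
f^i_p\,\om_p(f^i_q)\,f^{i*}_{pq}=\dot v^i_p\cdot\Ad(f_p)\om_p(\dot v^i_q)\cdot f_p\om_p(f_q)f_{pq}^*\cdot\dot v^{i*}_{pq}\equiv\zeta,
\]
which is (b).

\emph{Step 4: the contradiction.}
Lemma \ref{lem:solve} gives $\sP_j$, $\gamma$ and $w(y,y')$. Let
\[
w\in\tM_{\sP_j}\otimes M_\Omega\otimes M_{\Omega'}
\]
be the diagonal unitary with entries $w(y,y')$. Let $w_p$ be the diagonal unitary whose entry at $(\pi_py,\pi'_py')$ is
\[
\Ad\big(a^j_{r(p,y)}k'_{r'(p,y')}\big)(\om_p\otimes\gamma_p)(w(y,y')).
\]
Since $w(y,y')$ is central, this entry differs from $\Ad(f_p(y,y'))(\om_p\otimes\gamma_p)(w(y,y'))$ by a central null sequence. Centrality also lets us replace $\dot v^i_p\otimes1$ by $v^i_p$ in \eqref{eq:cob}. Hence for large $j$, the unitary $w$ satisfies the first two inequalities of \eqref{eq:solv} with $\ep/2$, and
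\[
\|\xi(v^2_p\,w_p\,v^{1*}_p-w)\|_2<\ep/2,\qquad\xi\in\Xi,\ p\in K.
\]

Fix such a $j$. Let $\beta'$ be a cocycle perturbation of $\ha$ close to $\rho'$. Let $z'$ be the point over $\M\otimes M_{\Omega'}$ which Lemma \ref{lem:pert} associates with $\beta'$ and the second model. It lies in $W_j$, and so does $z'\otimes\gamma$. Thus
\[
z''=(\alpha'',u'')=v^1\cdot\mathbf a^j\cdot(z'\otimes\gamma\otimes\id)
\]
is a point over an enlargement of $\M_1$ which lies in $O_j$. By \eqref{eq:a}, the unitary $v^{1*}_p\alpha''_p(w)v^1_p$ is diagonal, and its entry at $(\pi_py,\pi'_py')$ is
\[
\big(\Ad(a^j_{r(p,y)}u^*_{r'(p,y')})\beta'_{r'(p,y')}\otimes\gamma_p\big)(w(y,y')).
\]
By \eqref{eq:k}, this unitary converges to $w_p$ as $\beta'\to\rho'$. For suitable $\beta'$ we therefore have
\[
\|\xi(v_p\alpha''_p(w)-w)\|_2<\ep/2,\qquad\xi\in\Xi,\ p\in K.
\]

Finally, apply Lemma \ref{lem:enl} to $\M_1$. The isomorphisms $\Phi_i$ asymptotically fix the vectors $\xi$ and $\xi v_p$. So for large $i$ the point $\Phi_i(z'')$ belongs to $O_j$ and forms a solvable pair with $v$, with solution $\Phi_i(w)$. This contradicts the choice of $O_j$.
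\end{proof}

\begin{theorem}\label{thm:generic}
If $Q$ is almost treeable, then the stable points form a single comeager $\fG$-orbit in $\fZ$, and they are free.
\end{theorem}

\begin{proof}
Let $K_n$ increase to $Q$, and let $\Xi_n$ increase to a dense set of unit vectors. For each $n\ge2$, take countably many open sets, good for $(K_n,\Xi_n,1/n)$, whose union is dense. For each such set $U'$ and each $v$ in a countable dense set, the set
\[
\{z\in U':\ v\cdot z\in U'\text{ and }(z,v)\text{ is not solvable}\}
\]
is nowhere dense. Hence a comeager set of McDuff points $z$ has the following property. For each $n$ there is a neighborhood $U_n$ of $z$ such that $(z,v)$ is solvable for $(K_n,\Xi_n,2/n)$ whenever $v\cdot z\in U_n$. Here we passed from a dense set of $v$ to all $v$, using
\[
\|\xi(v_p-v'_p)\alpha_p(w)\|_2=\|\xi(v_p-v'_p)\|_2 .
\]

Let $z$ be such a point and $v^n$ an asymptotic cocycle. Since $v^n\cdot z\to z$, there is a central sequence $w_n\in\U(\tM)$ such that $v^n_p\alpha_p(w_n)-w_n$ is null and $w_n\theta_s(w_n^*)\to1$ locally uniformly in $s$. By (F1), $\U(\tM)$ acts transitively on the Polish space of continuous $\theta$-cocycles. By Effros' theorem \cite{Ef} the orbit map is open. So there are unitaries $x_n\to1$ with $x_n\theta_s(x_n^*)=w_n\theta_s(w_n^*)$. The unitaries $x_n^*w_n$ belong to $\M$, are central, and satisfy the same asymptotic equation as $w_n$. Thus $z$ is stable.

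The remaining assertions follow from Theorems \ref{thm:unique} and \ref{thm:exist}.
\end{proof}

Conjugating an outer action by $\sigma\in\Aut(\M)$ preserves stability and transforms the invariant by $\md(\sigma)$. So assertion (iii) of the main theorem follows.

\begin{remark}\label{rem:amen}
If $Q$ is amenable, then every free point is stable. This is Ocneanu's cohomology vanishing in $\M_\omega$ and his result on the fixed point algebra, \cite[Chapters 7 and 8]{Ocn}, whose proofs concern only the action induced on $\M_\omega$. Thus Theorem \ref{thm:unique} recovers the classification of \cite{KtT}, in the strong form of \cite{Ms1}, without using resolution groups or \cite{KtST}'s classification of actions.
\end{remark}

\section{Failure of the Generic Classification for $\Z^2\rtimes\SL_2(\Z)$}

In this section $G=Q=\Z^2\rtimes\SL_2(\Z)$, $\M=\sR$, and $m,d,c$ are trivial. Thus $\fZ$ is the space of cocycle actions of $G$ on $\sR$, and $\|\cdot\|_2$ now refers to the tracial state. The group $G$ is an amalgamated free product of two virtually abelian groups, so it is weakly treeable by Proposition \ref{prop:weak}.

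\begin{theorem}\label{thm:fail}
Every outer conjugacy class in $\fZ$ is meager, and $\fZ$ has no stable point.
\end{theorem}

For a scalar $2$-cocycle $\zeta$ of $G$, put $\chi(\zeta)=\zeta(e_1,e_2)/\zeta(e_2,e_1)$, where $e_1,e_2$ is the basis of $\Z^2$. We use the following observation from \cite{NPS}. There are a finite set $K\subset G$ and $\ep>0$ such that
\begin{equation}\label{eq:T}
\begin{gathered}
\text{if a projective representation with multiplier $\zeta$}\\
\text{has a $(K,18\ep)$-invariant unit vector, then $\chi(\zeta)=1$.}
\end{gathered}
\end{equation}
Indeed, the normal subgroup $\Z^2$ has relative property (T) in $G$, \cite[\S4.2]{BHV}. For suitable $K$ and $\ep$, the projection onto such a vector is therefore within $1/4$ of a self-adjoint Hilbert--Schmidt operator which commutes with $\Z^2$. This operator has exactly one eigenvalue above $1/2$, so $\Z^2$ leaves a line invariant.

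We need a version of \eqref{eq:T} which survives tensoring with an arbitrary finite dimensional family of unitaries.

\begin{lemma}\label{lem:count}
Let $B_p$, $p\in K$, be unitaries on a finite dimensional space. Consider the multipliers $\zeta$ of those projective representations $\rho$ for which the family $B_p\otimes\rho_p$ has a $(K,3\ep)$-invariant unit vector. Then $\chi(\zeta)$ takes only finitely many values.
\end{lemma}

\begin{proof}
View the vector as a Hilbert--Schmidt operator $S$ of norm one with
\[
\|\rho_pS-S\bar B_p\|_{\mathrm{HS}}<3\ep,\qquad p\in K.
\]
After amplifying $\rho$, write $S=J|S|$ with $J$ an isometry. The inequality $\||S|-|S'|\|_{\mathrm{HS}}\le\sqrt2\,\|S-S'\|_{\mathrm{HS}}$ of \cite{AY}, with $S'=\rho_p^*S\bar B_p$, gives $\|[\bar B_p,|S|]\|_{\mathrm{HS}}<3\sqrt2\,\ep$.

Suppose that two such systems satisfy $\||S_1|-|S_2|\|_{\mathrm{HS}}<3\ep$. Put $S=J_1|S_1|J_2^*$, which has norm one. Then
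\[
\rho^1_pS\rho^{2*}_p\approx J_1|S_1|\bar B_pJ_2^*\rho^{2*}_p\approx J_1\bar B_p|S_1|J_2^*\rho^{2*}_p\approx J_1\bar B_pS_2^*\rho^{2*}_p\approx J_1S_2^*\approx S,
\]
with total error less than $3(4+\sqrt2)\ep<18\ep$. By \eqref{eq:T}, applied to $\rho^1\otimes\overline{\rho^2}$, we get $\chi(\zeta_1)=\chi(\zeta_2)$. The operators $|S_i|$ range over a totally bounded set, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Scalar $2$-cocycles $\zeta$ act on $\fZ$ by multiplying $u$. The outer conjugacy class of $z$ consists of all points $\zeta\cdot a\cdot\sigma\cdot z$, where $\sigma\in\Aut(\sR)$ and $a$ is a family of unitaries. Let $E(z)$ be the set of those with $\|a_p-1\|_2<\ep$ for $p\in K$. Countably many translates of $E(z)$ cover the class. Moreover, if $z$ is stable, then $E(z)$ is somewhere dense by Theorem \ref{thm:unique}(i). So it suffices to show that $E(z)$ is always nowhere dense.

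Suppose that $E(z)$ is dense in a non-empty open set $U$. The point $(\id,1)$ is McDuff. By Theorem \ref{thm:dense}, $U$ contains a point $z_0=b\cdot(\id,1)$. We may take all $b_p$ in one finite dimensional subfactor $D$, since membership in $U$ is ensured by conditions on finitely many of them.

Consider the cocycles
\[
\zeta_n\big((x,A),(x',A')\big)=\exp\big(2\pi i\det(x,Ax')/n\big).
\]
They converge to $1$, and $\chi(\zeta_n)=e^{4\pi i/n}$. Each factors through a finite quotient of $G$, so it is the multiplier of a finite dimensional projective representation $\pi_n$. Place $v_p=1\oplus\pi_n(p)$ in a matrix subfactor of $D'\cap\sR$, in such a way that the support $e$ of $\pi_n$ has trace $1/2$. If these subfactors are taken far enough out in a tensor decomposition of $\sR$, then $z_n=(bv)\cdot(\id,1)$ converges to $z_0$.

Fix $n$ with $z_n\in U$. Choose sequences in $E(z)$ converging to $z_0$ and to $z_n$. Each term of the second sequence is obtained from the corresponding term of the first by some $\zeta\cdot a\cdot\sigma$ with $\|a_p-1\|_2<2\ep$ on $K$. Pass to the tracial ultrapower $\sR^\omega$, and keep the letters $\zeta,a,\sigma$ for the limits. The two sequences give cocycle actions on $\sR^\omega$ of the form
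\[
b\cdot(\gamma,1)\qquad\text{and}\qquad(bv)\cdot(\gamma',1),
\]
where $\gamma$ and $\gamma'$ are genuine actions which fix $\sR$ pointwise. With $x_p=(b_pv_p)^*a_p\sigma(b_p)$ and $\gamma^\sigma_p=\sigma\gamma_p\sigma^{-1}$, the relation between them reads
\[
\gamma'_p=\Ad(x_p)\gamma^\sigma_p,\qquad x_p\gamma^\sigma_p(x_q)=\overline{\zeta(p,q)}\,x_{pq}.
\]
Hence
\[
\rho_p\xi=x_p\gamma^\sigma_p(\xi)=\gamma'_p(\xi)x_p
\]
defines a projective representation on $L^2(\sR^\omega)$ with multiplier $\bar\zeta$. It commutes with left multiplication by $\sR$ and with right multiplication by $\sigma(\sR)$.

The left action of $D$ and the right action of $\sigma(D)$ split $L^2(\sR^\omega)$ as $L^2(D)\otimes\mathcal H$. In this splitting the operator
\[
\xi\mapsto b_pv_p\,\rho_p(\xi)\,\sigma(b_p)^*
\]
is $B_p\otimes v_p\rho_p$, where $B_p=\Ad b_p$. It sends $e$ to $ea_p$ and $1-e$ to $(1-e)a_p$. So the unit vectors $\sqrt2\,e$ and $\sqrt2\,(1-e)$ are $(K,3\ep)$-invariant. The multiplier of $v_p\rho_p$ is $\zeta_n\bar\zeta$ on $e\mathcal H$ and $\bar\zeta$ on $(1-e)\mathcal H$.

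The family $B_p$ does not depend on $n$. By Lemma \ref{lem:count}, the numbers
\[
e^{4\pi i/n}=\chi(\zeta_n\bar\zeta)/\chi(\bar\zeta)
\]
lie in one finite set for all large $n$, which is absurd.
\end{proof}

This completes the proof of the main theorem.

\begin{remark}
Theorem \ref{thm:dense} also needs a hypothesis on the group. Suppose that a free action of $Q$ on $\sR$ is a limit of points $v^n\cdot(\id,1)$. Then $p\mapsto(v^n_p)_n$ embeds $Q$ into $\U(\sR^\omega)$, so that $Q$ is hyperlinear; compare \cite{Pp}. By \cite{ALT}, non-hyperlinear groups exist.
\end{remark}

\end{document}
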